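# Limits to the simulation of Landau levels with optical flux lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical flux lattices aim to give neutral atoms the lowest Landau level of a charged particle. We determine how closely they can do so at finite atom–light coupling. For any number of internal states, and without the adiabatic approximation, the gap $\Delta$ above a topological lowest band obeys $\Delta(\Delta+V_0)\le V_0\hbar\omega_c$. Here $V_0$ is the lattice depth and $\hbar\omega_c$ the corresponding Landau gap. The quantum metric also exceeds its ideal value by an explicit factor. We construct lattices that reach the gap bound through second order in $\hbar\omega_c/V_0$, and show that two internal states suffice to reach the optimal powers of this parameter. A second pair of bounds holds for several bands and for interacting atoms, and is optimal for all values of its parameter.

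&nbsp;

A charged particle in a uniform magnetic field has flat bands with unit Chern number, separated by the cyclotron energy. Neutral atoms can acquire similar bands when a periodic light field couples their internal states. Their motion is then governed by

$$H=\frac{\mathbf p^2}{2M}+V(\mathbf r),\tag{1}$$

where $V$ is a Hermitian $N\times N$ matrix. These *optical flux lattices* [2,3] are the last scheme reviewed in Dalibard's lecture notes [1]. The design problem is posed there as an optimization: the lowest band should be topological, narrow and well separated from the next one. It is answered by a numerical example, with a gap 40 times larger than the bandwidth.

Better lattices are now known. Cooper and Moessner approach Landau levels by increasing $N$ [4], and Nascimbene and Dalibard do so with a dark state [5]. Sommer and Cooper [6] and Burba *et al.* [7] obtain exactly flat and ideal bands in the limit of infinite coupling, and study finite couplings numerically or perturbatively. The standard general limits are the gap bound of Onishi and Fu [8] and the inequality of Roy [9] between quantum metric and Berry curvature; related sum-rule inequalities appear in [10,11]. A Landau level saturates both limits, and neither involves the strength of $V$. Zhang and Huang [12] pointed out that, without a real field, circular dichroism at low frequency must be compensated at high frequency. To our knowledge, the best gap and the best band geometry attainable with a given coupling have not been determined. They are the subject of this paper.

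Sect. 1 fixes the notation. In sect. 2 we derive the limits set by the lattice depth, which are our main result. Sect. 3 treats several bands and interacting atoms. In sect. 4 we present lattices that reach the bounds, with the calculations given in two appendices.

## 1. Chern bands of a neutral atom

### 1.1 Band geometry

We consider motion in the $xy$ plane and assume that $V(\mathbf r+\mathbf R)=U_{\mathbf R}V(\mathbf r)U_{\mathbf R}^\dagger$ on a Bravais lattice with cell area $\mathcal A$. The constant unitary matrices satisfy $U_{\mathbf R+\mathbf R'}=U_{\mathbf R}U_{\mathbf R'}$, and ordinary periodicity is the case $U_{\mathbf R}=1$. The Bloch Hamiltonian

$$H(\mathbf q)=\frac{(\mathbf p+\hbar\mathbf q)^2}{2M}+V(\mathbf r)$$

acts on functions with $u(\mathbf r+\mathbf R)=U_{\mathbf R}u(\mathbf r)$. Its eigenvalues are $E_1(\mathbf q)\le E_2(\mathbf q)\le\dots$, and we suppose that the direct gap $\Delta=\min_{\mathbf q}(E_2-E_1)$ is positive. The *depth* $V_0$ is the total spread of the dressed-state energies. After a shift of the energy origin,

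$$0\le V(\mathbf r)\le V_0 .$$

Let $P(\mathbf q)$ project on the lowest eigenstate, and write $\partial_j=\partial/\partial q_j$. The quantum metric, Berry curvature and Chern number are

$$\eta_{ij}={\rm tr}(P\,\partial_iP\,\partial_jP),\qquad g={\rm Re}\,\eta,\qquad \mathcal B=-2\,{\rm Im}\,\eta_{xy},\qquad \mathcal C=\frac1{2\pi}\int\mathcal B\,d^2q .\tag{2}$$

A bar denotes the average over the Brillouin zone. For $\mathcal C\neq0$ we set

$$\omega_c=\frac{2\pi\hbar}{M\mathcal A|\mathcal C|},\qquad \mathcal K=\frac{\overline{{\rm tr}\,g}}{|\overline{\mathcal B}|}.\tag{3}$$

For $|\mathcal C|=1$, $\omega_c$ is the cyclotron frequency of a field with one flux quantum per cell. A band with $\mathcal K=1$ is called *ideal*.

### 1.2 The Landau level benchmark

The known bounds [8,9] are

$$2\sqrt{\det g}\ge|\mathcal B|,\qquad 1\le\mathcal K\le\frac{\hbar\omega_c}{\Delta}.\tag{4}$$

In particular $\Delta\le\hbar\omega_c$. All of them are equalities for the lowest Landau level, so they cannot be improved if real vector potentials are allowed. The Hamiltonian (1) has an additional property: the two components of the velocity commute with each other and with the kinetic energy. Our bounds follow from this property.

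In the derivations we take $\hbar=M=1$. Up to a reflection we may assume $\mathcal C>0$, so that $\overline{\mathcal B}=1/\omega_c$.

## 2. The limits set by the lattice depth

### 2.1 Bounds on the gap and on the metric

**Result 1.** *Let $V$ be any bounded potential as above, and put $\rho=\Delta/(\Delta+V_0)$. At every quasi-momentum,*

$$2\sqrt{\det g}\ \ge\ \frac{1+\rho^2}{1-\rho^2}\,|\mathcal B|=\left[1+\frac{2\Delta^2}{V_0(V_0+2\Delta)}\right]|\mathcal B| .\tag{5}$$

*If $\mathcal C\ne0$, then*

$$\Delta(\Delta+V_0)\le V_0\,\hbar\omega_c\tag{6}$$

*and*

$$\frac{1+\rho^2}{1-\rho^2}\ \le\ \mathcal K\ \le\ \frac{2\hbar\omega_c}{(1+\rho)\Delta}-1 .\tag{7}$$

In terms of $y=\hbar\omega_c/V_0$, eq. (6) reads

$$\frac{\Delta}{\hbar\omega_c}\le\frac{2}{1+\sqrt{1+4y}}=1-y+2y^2+O(y^3).\tag{8}$$

The result involves neither the number of internal states nor the smoothness of $V$. For example, a gap of $0.99\,\hbar\omega_c$ requires a depth of at least $98\,\hbar\omega_c$, whatever the atom and the laser configuration. Eq. (5) excludes an exactly ideal lowest Chern band at any finite depth.

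### 2.2 Exchanging the two circular polarizations

To prove Result 1, fix $\mathbf q$ and let $u$ be the normalized ground state of $H(\mathbf q)$. We define

$$A=H(\mathbf q)-E_1\ge0,\qquad \boldsymbol\pi=\mathbf p+\mathbf q-\nabla E_1 .$$

Let $G$ be the inverse of $A$ on the orthogonal complement of $u$, with $Gu=0$. Then $\|G\|\le1/\Delta$ and $GA=1-P$. First-order perturbation theory gives $\pi_ju\perp u$ and $(1-P)\partial_ju=-G\pi_ju$.

For a polarization vector $\mathbf e\in\mathbb C^2$, put $\pi_{\mathbf e}=e_x\pi_x+e_y\pi_y$ and

$$I(\mathbf e)=\|G\pi_{\mathbf e}u\|^2=\sum_{ij}e_i^*\eta_{ij}e_j,\qquad F(\mathbf e)=\langle\pi_{\mathbf e}u|G|\pi_{\mathbf e}u\rangle .$$

The quantity $F$ is the oscillator strength for this polarization, and $I\le F/\Delta$. The central step is that the conjugate polarization cannot be much weaker:

$$I(\mathbf e^*)\ge\rho^2I(\mathbf e),\qquad F(\mathbf e^*)\ge\rho F(\mathbf e).\tag{9}$$

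Since the $U_{\mathbf R}$ commute, the Hilbert space has a basis of plane waves. On each of them $\pi_{\mathbf e}$ acts as a complex number $z$, and $\pi_{\mathbf e^*}$ acts as $z^*$. Let $\Theta$ multiply this plane wave by $z^*/z$, or by 1 if $z=0$. This unitary operator satisfies $\pi_{\mathbf e^*}=\Theta\pi_{\mathbf e}$ and commutes with the kinetic energy. Therefore

$$\Theta^\dagger A\Theta=A+W\ge0,\qquad W=\Theta^\dagger V\Theta-V,\qquad \|W\|\le V_0 .$$

The norm bound holds because both terms of $W$ lie between $0$ and $V_0$.

Consider the vectors $a=G\pi_{\mathbf e}u$ and $b=\Theta^\dagger G\pi_{\mathbf e^*}u$. They satisfy

$$Aa=\pi_{\mathbf e}u=(A+W)\,b .\tag{10}$$

Applying $G$ gives $a=(1-P)b+GWb$, hence $\|a\|\le(1+V_0/\Delta)\|b\|=\|b\|/\rho$. Since $\|a\|^2=I(\mathbf e)$ and $\|b\|^2=I(\mathbf e^*)$, this is the first inequality in (9).

For the second one, eq. (10) gives $F(\mathbf e)=\langle a|A+W|b\rangle$. We also have $\langle b|A+W|b\rangle=F(\mathbf e^*)$ and

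$$\langle a|A+W|a\rangle\le F(\mathbf e)+V_0I(\mathbf e)\le F(\mathbf e)/\rho .$$

The Cauchy–Schwarz inequality for the non-negative operator $A+W$ yields $F(\mathbf e)^2\le F(\mathbf e)F(\mathbf e^*)/\rho$, as required.

### 2.3 From the polarizations to the bounds

If $\det g=0$, positivity of $\eta$ implies $\mathcal B=0$ and (5) holds. Otherwise take $\mathbf e=g^{-1/2}(1,\pm i)/\sqrt2$, for which

$$I(\mathbf e)=1\pm\frac{\mathcal B}{2\sqrt{\det g}} .$$

These two vectors are complex conjugates, so (9) gives $2\sqrt{\det g}-|\mathcal B|\ge\rho^2\,(2\sqrt{\det g}+|\mathcal B|)$. This is eq. (5). Since ${\rm tr}\,g\ge2\sqrt{\det g}$, the lower bound in (7) follows.

Now take $\mathbf e=(1,\pm i)/\sqrt2$, and denote the corresponding quantities by $I_\pm$ and $F_\pm$. We have

$$I_\pm=\tfrac12({\rm tr}\,g\pm\mathcal B),\qquad F_++F_-=1-\tfrac12\nabla^2E_1 ,$$

where the second identity is second-order perturbation theory in $\mathbf q$. The function $E_1$ is smooth and periodic, so $\overline{F_+}+\overline{F_-}=1$. Eq. (9) then gives $\overline{F_+}\le1/(1+\rho)$, and hence

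$$\overline{I_+}\le\frac1{(1+\rho)\Delta}.\tag{11}$$

Using (9) once more,

$$\frac1{\omega_c}=\overline{I_+}-\overline{I_-}\le(1-\rho^2)\,\overline{I_+}\le\frac{1-\rho}{\Delta}=\frac{V_0}{\Delta(\Delta+V_0)},$$

which is eq. (6). Finally $\mathcal K=2\omega_c\overline{I_+}-1$, so (11) gives the upper bound in (7).

## 3. Several bands and interacting atoms

### 3.1 Bounds in terms of the mean restoring force

Consider $n$ identical atoms in a cell of area $\mathcal A$, with

$$H(\mathbf q)=\sum_{i=1}^n\left[\frac{(\mathbf p_i+\hbar\mathbf q)^2}{2M}+V(\mathbf r_i)\right]+\sum_{i<j}V_{\rm int}(\mathbf r_i-\mathbf r_j).$$

Both potentials are now smooth and compatible with the boundary conditions. Suppose that the $D$ lowest eigenvalues are separated from the others by at least $\Delta>0$ for all $\mathbf q$. The case $n=1$ describes a group of $D$ bands. For a fractional Hall state, the cell is the whole sample and $D$ is the topological degeneracy.

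We keep the definitions of $g$, $\mathcal B$, $\mathcal C$ and $\mathcal K$, with $P$ now of rank $D$, and set

$$\omega_c=\frac{2\pi\hbar\,nD}{M\mathcal A|\mathcal C|},\qquad \omega_0^2=\frac1{2MnD}\ \overline{{\rm tr}\Big(P\sum_i\nabla^2V(\mathbf r_i)\Big)} .$$

The frequency $\omega_0$ measures the mean restoring force of the light. In an isotropic harmonic well it would be the oscillation frequency.

**Result 2.** *If $\mathcal C\neq0$, then*

$$\frac{\Delta}{\hbar\omega_c}+\left(\frac{\Delta}{\hbar\omega_0}\right)^2\le1,\qquad\qquad \mathcal K\ge\frac{1+2x}{\sqrt{1+4x}},\quad x=\frac{\omega_c^2}{\omega_0^2}.\tag{12}$$

The first inequality is eq. (8) with $y$ replaced by $x$. The second gives $\mathcal K>1$ whatever the size of the gap.

### 3.2 Four sum rules

Let $\mathbf v=\sum_i(\mathbf p_i+\mathbf q)$ and $v_\pm=(v_x\pm iv_y)/\sqrt2$. We gather both circular absorption spectra in one positive measure, placing the counter-rotating one at negative frequencies:

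$$d\nu=\frac{d\omega}{nD}\ \overline{\sum_{l\le D<m}\frac{|\langle m|v_+|l\rangle|^2\,\delta(\omega-\omega_{ml})+|\langle m|v_-|l\rangle|^2\,\delta(\omega+\omega_{ml})}{\omega_{ml}}}\ .$$

Here $\omega_{ml}=E_m-E_l$, so $\nu$ is supported in $|\omega|\ge\Delta$. Perturbation theory for $P$ gives $\int d\nu/|\omega|=\mathcal K/\omega_c$. Moreover,

$$\int\frac{d\nu}\omega=\frac1{\omega_c},\qquad\int d\nu=1,\qquad\int\omega\,d\nu=0,\qquad\int\omega^2d\nu=\omega_0^2 .\tag{13}$$

These sum rules are known individually, and we recall their proofs.

- The first is the perturbative expression of the Berry curvature [13].
- The second is the $f$-sum rule. It follows by averaging $\nabla^2{\rm tr}(PH)=2nD-2\sum_{l\le D<m}|\langle m|\mathbf v|l\rangle|^2/\omega_{ml}$ over $\mathbf q$.
- The third is the zero-field Hall sum rule [12]. The integral is proportional to the average of ${\rm tr}(P[v_-,v_+])-{\rm tr}[Pv_-P,Pv_+P]$. The first term vanishes because the velocities commute. The second is the trace of a commutator of finite matrices.
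- The fourth is Hopfield's sum rule [14]. It follows from $\sum_j[v_j,[H,v_j]]=\sum_i\nabla^2V(\mathbf r_i)$, where the interaction drops out by translation invariance. In the trace against $P$, terms with $l,m\le D$ cancel in pairs.

### 3.3 The extremal spectrum

The measure $(1-\Delta/\omega)\,d\nu$ is non-negative. By (13), its moments of order 0, 1 and 2 are $1-\Delta/\omega_c$, $-\Delta$ and $\omega_0^2$. The Cauchy–Schwarz inequality gives $\Delta^2\le(1-\Delta/\omega_c)\,\omega_0^2$, which is the first bound in (12).

For the second bound, define $\omega_+>\omega_->0$ by

$$\omega_+\omega_-=\omega_0^2,\qquad\omega_+-\omega_-=\omega_0^2/\omega_c .\tag{14}$$

The two-line spectrum

$$\nu_*=\frac{\omega_+\,\delta(\omega-\omega_-)+\omega_-\,\delta(\omega+\omega_+)}{\omega_++\omega_-}$$

satisfies all four sum rules. Introduce the non-negative function

$$\Phi(\omega)=\begin{cases}(\omega-\omega_-)^2\left[\omega+\tfrac12(3\omega_++\omega_-)\right]/\omega,&\omega>0,\\[2pt](\omega+\omega_+)^2\left[\omega-\tfrac12(\omega_++3\omega_-)\right]/\omega,&\omega<0 .\end{cases}$$

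Expanding both branches gives, for a constant $c$,

$$\Phi(\omega)=\omega^2+\tfrac32(\omega_+-\omega_-)\,\omega-3\omega_+\omega_-+\frac c\omega+\frac{(\omega_++\omega_-)^3}{4|\omega|}.$$

We have $\int\Phi\,d\nu\ge0=\int\Phi\,d\nu_*$, and only the last term of $\Phi$ distinguishes the two measures. Hence

$$\mathcal K\ge\omega_c\int\frac{d\nu_*}{|\omega|}=\frac{\omega_+^2+\omega_-^2}{\omega_+^2-\omega_-^2}=\frac{1+2x}{\sqrt{1+4x}} .$$

## 4. Optimal flux lattices

We now show that these bounds are sharp. We choose units in which $\mathcal A=2\pi$, so that $\omega_c=1$ when $|\mathcal C|=1$.

### 4.1 Atoms with many internal states

Label the internal states by $m$ modulo $N$, put $k=\sqrt{2\pi/N}$, and define

$$T_1=e^{ikx}\sum_me^{ik^2m}|m\rangle\langle m|,\qquad T_2=e^{iky}\sum_m|m+1\rangle\langle m| .$$

We use two potentials built from these operators. The *Gaussian lattice* is

$$V=V_0\Big(1-\frac S{s_N}\Big),\qquad S=\frac1N\sum_{n_1,n_2\in\mathbb Z}e^{-k^2(n_1^2+n_2^2)/4}\,e^{-ik^2n_1n_2/2}\,T_1^{n_1}T_2^{n_2},\tag{15}$$

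with $s_N=(\sum_{m\in\mathbb Z}e^{-\pi Nm^2/2})^2$. Its Gaussian couplings resemble those of the Kapit–Mueller model [15], whose use in reciprocal space was suggested in [4]. The *cosine lattice*, a square version of the lattice of [4], is

$$V=\frac{\varpi^2}{2k^2}\left(4-T_1-T_1^\dagger-T_2-T_2^\dagger\right).\tag{16}$$

**Result 3.** *(a) The lattice (15) satisfies $0\le V\le V_0$. For small $y=\hbar\omega_c/V_0$ and all sufficiently large $N$, depending on $y$, its lowest band has $|\mathcal C|=1$ and*

$$\frac\Delta{\hbar\omega_c}=1-y+2y^2+O(y^3),\qquad\mathcal K=1+2y^2+O(y^3).\tag{17}$$

*(b) For any $\varpi>0$, the lowest band of (16) has $|\mathcal C|=1$ for large $N$. As $N\to\infty$, $\omega_0\to\varpi$ and both inequalities (12) tend to equalities.*

*In both cases the width of the lowest band tends to zero as $N\to\infty$.*

The proof is in Appendix 1. Part (a) shows that eq. (8) gives the best possible gap through second order in $y$, and that the factor 2 in the correction term of (5) cannot be increased. Part (b) shows that (12) is optimal for every value of $x$. Since the bandwidth vanishes in the same limit, the three design criteria of [1] are optimized together.

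The lattice (16) contains finitely many plane waves. The series (15) converges uniformly, so it can be truncated and renormalized with an arbitrarily small error.

### 4.2 The two-level case

For a two-level atom, the artificial field of a smooth dressed state must vanish somewhere [2]. One might expect this to slow the approach to Landau levels. It can affect only the constants.

**Result 4.** *For every sufficiently small $y=\hbar\omega_c/V_0$ there is a smooth two-level lattice of depth at most $V_0$ whose lowest band has $|\mathcal C|=1$ and such that, uniformly in $\mathbf q$,*

$$E_j(\mathbf q)={\rm const}+\hbar\omega_c\left[j+O(y)\right]\quad\text{for each fixed }j,\qquad\frac{{\rm tr}\,g}{|\mathcal B|}=1+O(y^2).\tag{18}$$

By Result 1, neither power of $y$ can be improved. The construction is given in Appendix 2. It confines the non-uniformity of the field to small discs, and uses an off-diagonal coupling to cancel the singular part of the non-adiabatic terms.

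## 5. Conclusion

Among all static lattices of depth $V_0\gg\hbar\omega_c$, the largest gap above a lowest band with unit Chern number is

$$\Delta=\hbar\omega_c\left[1-y+2y^2+O(y^3)\right],\qquad y=\hbar\omega_c/V_0 .$$

A lattice with this gap has $\mathcal K-1=2y^2+O(y^3)$. When the mean restoring force is fixed instead of the depth, eq. (12) gives the exact optimum, also for several bands and with interactions. The bounds apply equally to the parabolic continuum model of twisted semiconductor bilayers, which has the form (1) [6].

We have not determined the best gap in shallow lattices, nor the best constants for a fixed $N$. The lattices of sect. 4 establish what is possible in principle, and they need either many internal states or fine spatial structure. Shaken lattices lie outside our analysis, which relies on the band being the lowest one of a static Hamiltonian.

## Appendix 1: The limit of many internal states

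### Reciprocal space and Chern number

Any potential built from $T_1$ and $T_2$ is periodic, in the sense of sect. 1.1, with a cell $(2\pi/k)\times k$ of area $2\pi$. The matrix $U_{\mathbf R}$ is the identity for the first period and $\sum_me^{ik^2m}|m\rangle\langle m|$ for the second. A basis is $|j,l\rangle=e^{ik(jx+ly)}|m=l\rangle$, with $j,l\in\mathbb Z$. Writing $\mathbf p=k(j,l)$, the kinetic energy is $|\mathbf p+\mathbf q|^2/2$, and

$$T_1|j,l\rangle=e^{ik^2l}|j+1,l\rangle,\qquad T_2|j,l\rangle=|j,l+1\rangle .$$

The unitaries $M_x|j,l\rangle=|j-1,l\rangle$ and $M_y|j,l\rangle=e^{-ik^2j}|j,l-1\rangle$ commute with $T_1$ and $T_2$. They map $H(\mathbf q)$ to $H(\mathbf q+k\mathbf u_x)$ and $H(\mathbf q+k\mathbf u_y)$, where $\mathbf u_x,\mathbf u_y$ are unit vectors. The energies and $\mathcal B$ thus have period $k$ in both directions, and we may take $\mathbf q\in[0,k]^2$.

Suppose that the lowest band is isolated. We adapt the corner argument of [1,13]. In a smooth gauge, $u(\mathbf q+k\mathbf u_i)=e^{i\phi_i(\mathbf q)}M_iu(\mathbf q)$. The Berry flux through $[0,k]^2$ is

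$$\phi_y(k,0)-\phi_y(0,0)-\phi_x(0,k)+\phi_x(0,0).$$

We compare the two ways of relating $u(k,k)$ to $u(0,0)$. Since $M_yM_x=e^{2\pi i/N}M_xM_y$, the flux equals $-2\pi/N$ modulo $2\pi$. The Brillouin zone contains $N$ such squares. Hence $\mathcal C\equiv-1$ modulo $N$, and $\mathcal C\ne0$ for $N\ge2$.

### The Gaussian lattice

Consider the coherent states $\gamma_{\mathbf p}(s)=\pi^{-1/4}e^{-(s-p_y)^2/2-ip_xs}$ of an auxiliary oscillator. The matrix elements of (15) are

$$\langle\mathbf p'|S|\mathbf p\rangle=\frac1Ne^{-|\mathbf p'-\mathbf p|^2/4}\,e^{i(p_x'-p_x)(p_y'+p_y)/2}=\frac1N\langle\gamma_{\mathbf p'}|\gamma_{\mathbf p}\rangle .$$

Thus $S=J^\dagger J\ge0$, with $J|\mathbf p\rangle=N^{-1/2}\gamma_{\mathbf p}$.

Poisson summation over $p_x$ expresses $JJ^\dagger$ as a sum over $m\in\mathbb Z$ of translations by $2\pi m/k$. Each is multiplied by

$$e^{-\pi Nm^2/2}\,\frac k{\sqrt\pi}\sum_le^{-(\bar s-kl)^2},$$

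where $\bar s$ is the midpoint of the translation. A second Poisson summation bounds this function by $e^{-\pi Nm^2/2}\sqrt{s_N}$. Therefore $\|S\|\le s_N$, which proves $0\le V\le V_0$.

For $E<V_0$, the Birman–Schwinger principle states that the number of eigenvalues of $H(\mathbf q)$ below $E$ equals the number of eigenvalues above 1 of

$$\frac{V_0}{s_N}\,\frac{k^2}{2\pi}\sum_{\mathbf p}\frac{|\gamma_{\mathbf p}\rangle\langle\gamma_{\mathbf p}|}{|\mathbf p+\mathbf q|^2/2+V_0-E}\ .$$

As $N\to\infty$, this Riemann sum converges in norm to the corresponding integral, uniformly in $\mathbf q\in[0,k]^2$. Indeed $s_N\to1$, the summand is norm-continuous, and the region $|\mathbf p|>R$ contributes $O(V_0/R^2)$ because $\|JJ^\dagger\|\le s_N$.

The integral is diagonal in the oscillator basis. With $t=|\mathbf p|^2/2$, its eigenvalues are

$$\tau_j(E)=\int_0^\infty\frac{t^{j-1}e^{-t}}{(j-1)!}\ \frac{dt}{1+(t-E)/V_0},\qquad j=1,2,\dots$$

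They decrease strictly with $j$ and increase strictly with $E$. For $V_0>j$ we have $\tau_j(0)<1$, and $\tau_j(j)>1$ by Jensen's inequality. It follows that $E_j(\mathbf q)$ converges uniformly to the root $\epsilon_j\in(0,j)$ of $\tau_j=1$. In particular the bandwidth tends to zero.

The weight in $\tau_j$ has mean $j$, variance $j$ and third central moment $2j$. Put $\delta=j-\epsilon_j$ and $y=1/V_0$. Expanding the denominator, the equation $\tau_j=1$ becomes

$$\delta-y\,(j+\delta^2)+y^2(2j+3j\delta+\delta^3)=O(y^3).$$

Its solution gives $\epsilon_j=j\,(1-y+2y^2)+O(y^3)$, which is the gap announced in (17).

This gap exceeds $1/2$ for small $y$. Since $\mathcal C\ne0$ and $\Delta\le1/|\mathcal C|$, we have $|\mathcal C|=1$. Finally $\rho=y-2y^2+O(y^3)$ and $(1+\rho)\Delta=1-y^2+O(y^3)$. Both sides of (7) then equal $1+2y^2+O(y^3)$, which completes part (a).

### The cosine lattice

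For the potential (16), the energy of a normalized vector $c$ is

$$\frac12\sum_{\mathbf p}|\mathbf p+\mathbf q|^2|c_{\mathbf p}|^2+\frac{\varpi^2}{2k^2}\sum_{i=1,2}\|(1-T_i)c\|^2 .$$

This is a discretization of

$$\mathcal E[f]=\frac12\int\left[\,|\mathbf p|^2|f|^2+\varpi^2|(\partial_{p_x}-ip_y)f|^2+\varpi^2|\partial_{p_y}f|^2\right]d^2p .$$

The functional $\mathcal E$ describes the Fock–Darwin oscillator in momentum space [16], with trap frequency $\varpi$ and cyclotron frequency $\varpi^2$. Its levels are $(n_++\frac12)\omega_++(n_-+\frac12)\omega_-$, where $\omega_\pm$ are given by (14) with $\omega_0=\varpi$ and $\omega_c=1$.

The eigenvalues of $H(\mathbf q)$ converge to these levels, uniformly in $\mathbf q$. For the upper bound, sample the Fock–Darwin eigenfunctions on the lattice and use the min–max principle.

For the lower bound, associate with $c$ the step function $f$ equal to $c_{\mathbf p}/k$ on the square of side $k$ centred at $\mathbf p$. Along any sequence with bounded energy, $\|\mathbf pf\|$ is bounded. Since $|1-e^{ikp_y}|\le k|p_y|$, we also have $\|f(\cdot-k\mathbf u_i)-f\|=O(k)$. For step functions this implies

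$$\|f(\cdot-\mathbf h)-f\|^2=O\big(|\mathbf h|(|\mathbf h|+k)\big).$$

The Kolmogorov–Riesz criterion provides a subsequence converging in $L^2$. The bounded functions $(1-T_i)f/k$ converge weakly to the two covariant derivatives in $\mathcal E$, so the lower limit of the energy is at least $\mathcal E$ of the limit. Applying this to the span of the first eigenvectors gives the lower bound. Thus the bandwidth vanishes and $\Delta\to\omega_-$.

Next, $\nabla^2V\le2\varpi^2$ implies $\omega_0\le\varpi$. Result 2 gives $|\mathcal C|\Delta+\Delta^2/\omega_0^2\le1$, whereas $\omega_-+\omega_-^2/\varpi^2=1$. Since $\mathcal C\ne0$, this forces $|\mathcal C|=1$ for large $N$, and $\omega_0\to\varpi$. The first bound in (12) is therefore reached.

For the second bound, the sum rules give

$$\int\Big(1-\frac\Delta\omega\Big)(\omega+\omega_+)^2\,d\nu=\omega_0^2-2\omega_+\Delta+\omega_+^2(1-\Delta)\ \longrightarrow\ 0 .$$

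The integrand is non-negative on the support of $\nu$, and bounded away from zero outside neighbourhoods of $\omega_-$ and $-\omega_+$. Hence $\nu$ concentrates at these two points, and the first two sum rules identify its limit as $\nu_*$. Since $1/|\omega|$ is bounded and continuous on the support, $\mathcal K$ converges to the value in (12).

## Appendix 2: Landau levels with a two-level atom

### An internal state with an almost uniform field

Let $d=\sqrt{2\pi}$. Take the torus with periods $2d\,\mathbf u_x$ and $d\,\mathbf u_y$, and identify $\mathbf r$ with $-\mathbf r$. The quotient is a sphere of area $2\pi$ with four conical points.

Near each conical point, let $z$ be the complex position measured from it, and use

$$w=\frac{z^2}{\sqrt2\,|z|}$$

as a coordinate on the quotient. This change of variable preserves area. The quotient thus becomes a smooth sphere with a smooth area form.

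Translation by $d\,\mathbf u_x$ induces a smooth, orientation-preserving involution of this sphere. By uniformization of an invariant metric, it is conjugate to a half-turn of the Bloch sphere about its polar axis. The Berry curvature on the Bloch sphere is also an invariant area form of total area $2\pi$.

Moser's theorem [17] states that two area forms with the same integral on a closed connected surface are related by a diffeomorphism. It was used to flatten Berry curvature in reciprocal space in [18]. The diffeomorphism is generated from a primitive of the difference of the two forms. Averaging this primitive over the involution makes it commute with the half-turn.

We obtain an internal state $\chi(\mathbf r)$, defined up to a phase, whose artificial field equals 1 away from the conical points. Its projector has period $d$ along $y$, and is conjugated by $\sigma_z$ under translation by $d$ along $x$. The cell $d\times d$ thus has area $2\pi$ and carries one flux quantum.

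Near a conical point, $\chi$ is a smooth function of $w=w_1+iw_2$. We choose its phase so that Berry's connection is $\frac12(w_1dw_2-w_2dw_1)$. In the variable $z$, this is the symmetric gauge for the unit field.

To make $\chi$ smooth in $\mathbf r$, replace $|z|$ in the definition of $w$ by $\varepsilon\,s(|z|/\varepsilon)$. Here $s$ is smooth and positive, constant near 0, and $s(t)=t$ for $t\ge1$. The connection $\mathbf A=i\langle\chi|\nabla\chi\rangle$ changes by $O(\varepsilon)$, and only within the discs $|z|<\varepsilon$. With $\mathbf D\chi=(\nabla+i\mathbf A)\chi$, which is orthogonal to $\chi$, we have

$$|\mathbf D\chi|=O(1),\qquad|\mathbf D^2\chi|=O(1/\varepsilon).$$

### The coupling

Let $\lambda$ be large and take $\varepsilon=1/\lambda$. Put $\Pi=|\chi\rangle\langle\chi|$ and $\xi=\frac12(1-\Pi)\mathbf D^2\chi$, and define

$$V=\lambda(1-\Pi)-\tfrac12|\mathbf D\chi|^2\,\Pi+|\xi\rangle\langle\chi|+|\chi\rangle\langle\xi| .$$

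This matrix is smooth and independent of the phase of $\chi$. Its depth is at most $C_0\lambda$ for a fixed constant $C_0$, so we take $\lambda=V_0/C_0$. The second term cancels the geometric scalar potential; a compensating scalar potential is also the key ingredient of [6]. The last two terms are chosen so that $V\chi=\frac12\mathbf D^2\chi$.

For a scalar amplitude $\varphi$, write $\mathbf D_{\mathbf q}\varphi=(\nabla-i\mathbf A+i\mathbf q)\varphi$. Then, exactly,

$$H(\mathbf q)(\varphi\chi)=-\tfrac12(\mathbf D_{\mathbf q}^2\varphi)\,\chi-\mathbf D_{\mathbf q}\varphi\cdot\mathbf D\chi .$$

For $\psi=\varphi\chi+\beta$, with $\beta\perp\chi$ at each point, it follows that

$$\langle\psi|H(\mathbf q)|\psi\rangle=\tfrac12\|\mathbf D_{\mathbf q}\varphi\|^2-2\,{\rm Re}\,\langle\beta|\mathbf D_{\mathbf q}\varphi\cdot\mathbf D\chi\rangle+\tfrac12\|(\nabla+i\mathbf q)\beta\|^2+\lambda\|\beta\|^2 .\tag{19}$$

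No second derivative of $\chi$ remains.

### Comparison with the Landau Hamiltonian

Let $L(\mathbf q)$ be the Landau Hamiltonian with one flux quantum per cell. Its eigenvalues $j-\frac12$ are simple. Its lowest band has ${\rm tr}\,g=|\mathcal B|=1$, so that $I$ vanishes for one circular polarization.

The form (19) is polynomial in $\mathbf q$, and we extend it to a small complex neighbourhood of the Brillouin zone. Below, $c$ and $C$ denote positive constants independent of $\lambda$ and $\mathbf q$. The first term of (19) differs from the form of $L(\mathbf q)$ by $O(1/\lambda)$ on the Sobolev space $H^1$. Each cross term is at most $C\|\varphi\|_{H^1}\|\beta\|$.

For a large fixed number $\mu$ and all large $\lambda$, we therefore have

$${\rm Re}\,\langle\psi|H(\mathbf q)+\mu|\psi\rangle\ge c\,\|\varphi\|_{H^1}^2+\tfrac12\lambda\|\beta\|^2 .$$

Consider the equation $(H(\mathbf q)+\mu)\psi=f$. Testing it with $\psi$ gives $\|\varphi\|_{H^1}\le C\|f\|$. Testing it with $\beta$ then gives $\|\beta\|\le C\|f\|/\lambda$. Its component along $\chi$ now reads

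$$(L(\mathbf q)+\mu)\varphi=\langle\chi|f\rangle+r,\qquad\|r\|_{H^{-1}}\le C\|f\|/\lambda .$$

In terms of the isometry $\mathcal J\varphi=\varphi\chi$, which does not depend on $\mathbf q$, we have shown that

$$\left\|(H(\mathbf q)+\mu)^{-1}-\mathcal J(L(\mathbf q)+\mu)^{-1}\mathcal J^\dagger\right\|\le C/\lambda .\tag{20}$$

For real $\mathbf q$, eq. (20) gives $E_j(\mathbf q)=j-\frac12+O(1/\lambda)$.

For complex $\mathbf q$, a contour integral around the largest eigenvalue of the resolvent gives $P=\mathcal JP_L\mathcal J^\dagger+O(1/\lambda)$, where $P_L$ projects on the lowest Landau level. Both projectors are holomorphic in $\mathbf q$, so Cauchy's estimates give the same bound for their first derivatives. Consequently $|\mathcal B|=1+O(1/\lambda)$ and $|\mathcal C|=1$.

Finally, $I(\mathbf e)=\|(\mathbf e\cdot\nabla_{\mathbf q}P)P\|^2$. For the circular polarization where this quantity vanishes for $P_L$, it is $O(1/\lambda^2)$ for $P$. It equals $\frac12({\rm tr}\,g-|\mathcal B|)$, which proves (18).
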